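\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}[thmx]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

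\title{Integral points, \'etale covers, and the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Achenjang and Morrow. If $\varphi\colon Y\to X$ is a finite \'etale cover of large degree of a smooth projective variety of dimension $n\geq 2$ over a number field, then for a general divisor $D$ in a suitable complete linear system on $Y$, every set of $\varphi(D)$-integral points on $X$ is finite. The proof consists of one dimension count and one application of the $S$-unit equation. It does not require the cover to be Galois, and it lowers the required degree from $2n^2$ to $2n+1$. An optional further count lowers it to $n+2$.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

The purpose of this note is to derive from the $S$-unit equation a theorem of Achenjang and Morrow \cite{AM} on integral points in the complement of an irreducible divisor.

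The subject starts with Siegel's theorem, by which an affine curve with at least three points at infinity has finitely many integral points. Corvaja and Zannier \cite{CZ} reproved it with the subspace theorem, and their method led to results in higher dimension for divisors with many components. The one relevant here is due to Levin \cite{Levin}, with a refinement by Autissier \cite{Aut} (see \cite[Theorem 1.4]{HL}): on a projective variety of dimension $n\geq 2$, the complement of $2n^2$ ample divisors in general position is arithmetically hyperbolic. For hypersurface sections in a single projective embedding, Noguchi and Winkelmann \cite{NW} showed that $2n+1$ divisors suffice, using Vojta's theorem on semiabelian varieties.

Irreducible divisors are harder to treat. Faltings handled ample divisors on abelian varieties \cite{Fal91}, and certain plane curves which split into many components on a cover \cite{Fal02}. Achenjang and Morrow asked which varieties carry an irreducible divisor for which finiteness can be proved, and they produced such divisors from any geometrically Galois cover of degree at least $2n^2$. They put the translates of a general divisor on the cover in general position, by an analysis of first-order jets, and then apply the theorem of Levin and Autissier. Recently Chen, Garcia-Fritz, Mathur, and Pasten \cite{CGMP} settled the existence question for every geometrically normal projective variety of dimension at least two, by degenerating families of marked curves. Their divisors are specially constructed. The theorem of \cite{AM} concerns the general member of a linear system on a prescribed cover, and we know of no other proof of it in the literature.

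\subsection*{Main contributions}
We prove the following statement, in which $F$ is a number field. Since $2n^2\geq 2n+1$ for $n\geq 2$, it contains \cite[Theorem A]{AM}. The terminology is recalled in Section \ref{sec:conventions}.

\begin{thmx}\label{thm:A}
Let $\varphi\colon Y\to X$ be a finite \'etale cover, of degree $d\geq 2n+1$, of a smooth projective $F$-variety of dimension $n\geq 2$. Then $Y$ carries an ample line bundle $\sL$ such that a general $D\in|\sL|$ is geometrically irreducible and its image $\varphi(D)$ is an ample divisor with arithmetically hyperbolic complement. In particular, all sets of $\varphi(D)$-integral points on $X$ are finite.
\end{thmx}

As in \cite{AM}, this applies whenever the fundamental group supplies large covers.

\begin{corox}\label{cor:B}
A smooth projective $F$-variety $X$ of dimension at least $2$ with infinite \'etale fundamental group has infinitely many irreducible ample divisors with arithmetically hyperbolic complement. They can be taken geometrically irreducible if $X(F)\neq\emptyset$.
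\end{corox}

The same argument gives the analogues for entire curves.

\begin{thmx}\label{thm:C}
Let $\varphi\colon Y\to X$ be a finite \'etale cover, of degree $d\geq 2n+1$, of a smooth complex projective variety of dimension $n\geq 2$. Then $Y$ carries an ample line bundle $\sL$ such that a general $D\in|\sL|$ is irreducible, $\varphi(D)$ is ample, and every holomorphic map $\mC\to X\setminus\varphi(D)$ is constant.
\end{thmx}

\begin{corox}\label{cor:D}
A smooth complex projective variety of dimension at least $2$ with infinite \'etale fundamental group has infinitely many irreducible ample divisors whose complements admit no nonconstant holomorphic map from $\mC$.
\end{corox}

The simplification comes from choosing $\sL$ to be a \emph{pullback from $X$}. The $d$ values of a section of $\sL$ on a fiber of $\varphi$ then lie in one line, so their ratios are numbers, and over an integral point these numbers are $S$-units. For a general section, at most $n$ of the $d$ values vanish at once. The Nullstellensatz turns this fact into unit equations. These show that the largest and the smallest value are both comparable to the $(n+1)$-st smallest, and so the ratios have bounded height.

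Thus the theorem of Levin and Autissier, the jet analysis, and the Galois group all drop out. The one deep input is the classical finiteness theorem for the unit equation. It rests on the subspace theorem, so the result remains ineffective.

The plan of splitting $\varphi(D)$ on a cover and using Chevalley--Weil is that of \cite{AM}. The count in Lemma \ref{lem:general} is a set-theoretic version of the one in \cite[Section 3]{AM}, credited there to Poonen. Reading an algebraic relation among sections as a unit equation goes back at least to Vojta \cite[Theorem 2.4.1]{Vojta}. The conclusion of Lemma \ref{lem:units} is essentially known: see \cite[Section 1]{NW}, and see \cite{RW} and \cite{LevinHyp} for the linear case. We prove it directly in a few lines.

\subsection*{Organization}
Section \ref{sec:conventions} fixes conventions and states the classical results that we use. Section \ref{sec:proofs} proves the four statements above. It ends with a supplement, not needed for them, which replaces $2n+1$ by $n+2$.

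\section{\bf Conventions and Preliminaries}\label{sec:conventions}

\subsection{Fields and algebraic geometry}
Throughout, $K$ is a field of characteristic zero. Varieties over $K$ are geometrically integral, and a \emph{finite \'etale cover} is a finite \'etale morphism of $K$-varieties. The geometrically Galois covers of \cite{AM} are special cases. The \'etale fundamental group of $X$ means that of $X_{\overline K}$. A property holds for a \emph{general} member of $|\sL|$ if it holds on a dense open subset of $|\sL|$ defined over $K$. Images of divisors are given their reduced structure.

\subsection{Integral points and arithmetic hyperbolicity}
A set $S$ of places of a number field is always finite and contains the Archimedean places. Let $\Delta$ be an effective divisor on a smooth projective $F$-variety $X$, and let $F'/F$ be finite. A set $R\subset (X\setminus\Delta)(F')$ is \emph{$(\Delta,S)$-integral} if some global Weil function for $\Delta$ satisfies $\lambda_{\Delta,v}\leq 0$ on $R$ for all $v\notin S$; see \cite[Section 1.4]{Vojta}.

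We use only one property of such a set: \emph{after enlarging $S$, a given regular function $h$ on $X\setminus\Delta$ takes $S$-integral values on $R$.} Indeed, the polar divisor of $h$ is at most $e\Delta$ for some $e\geq 0$, so $\log|h|_v\leq e\lambda_{\Delta,v}$ for all but finitely many $v$.

\begin{definition}
The complement $X\setminus\Delta$ is \emph{arithmetically hyperbolic} if every $(\Delta,S)$-integral set is finite, for all $F'$ and $S$.
\end{definition}

\begin{theorem}[Chevalley--Weil; see {\cite[Section 10.3]{BG}}]\label{thm:CW}
Let $Y\to X$ be a finite \'etale cover of projective varieties over a number field $F'$. There is a finite extension $E/F'$ over which all geometric points of $Y$ lying above $X(F')$ are rational.
\end{theorem}

\subsection{The unit equation}
Our Diophantine input and its analytic counterpart are as follows.

\begin{theorem}[Evertse \cite{Ev}, van der Poorten--Schlickewei \cite{PS}; see {\cite[Section 7.4]{BG}}]\label{thm:unit}
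Let $E$ be a number field, $S$ a set of places of $E$, and $b_1,\dots,b_r\in E^\times$. There is a finite set of $S$-units which contains at least one coordinate of every solution in $S$-units of
\[
b_1u_1+\dots+b_ru_r=1.
\]
\end{theorem}

The usual formulation says that there are finitely many solutions with no vanishing subsum. Applying it to a minimal subsum equal to $1$ gives the form above.

\begin{theorem}[Borel; see {\cite[Lemma 5B]{LevinHyp}}]\label{thm:Borel}
If finitely many nowhere vanishing entire functions have sum $1$, then one of them is constant.
\end{theorem}

\section{\bf Proof of Theorem \ref{thm:A} and Theorem \ref{thm:C}}\label{sec:proofs}

Let $X$ be a smooth projective $K$-variety of dimension $n\geq 2$, and let $\varphi\colon Y\to X$ be a finite \'etale cover of degree $d>n$. Choose an ample line bundle $\sM_0$ on $X$ with $\varphi^*\sM_0$ very ample. Fix $m\geq n$, and put
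\[
\sM=\sM_0^{\otimes m},\qquad \sL=\varphi^*\sM.
\]
Any $m+1$ or fewer distinct geometric points of $Y$ impose independent conditions on $|\sL|$. Indeed, in the embedding given by $\varphi^*\sM_0$, a product of $m$ linear forms can be made to vanish at all of them except a prescribed one.

Let $Z$ be the scheme of \emph{ordered fibers} $z=(y_1,\dots,y_d)$ of $\varphi$, that is, the complement of the diagonals in $Y\times_X\dots\times_XY$. The diagonals are open and closed, so the projection $\pi\colon Z\to X$ is finite \'etale, of degree $d!$. Thus $Z$ is projective of dimension $n$, though possibly disconnected.

Let $s$ be a section of $\sL$ with divisor $D$. Pulling $s$ back along the $d$ projections $Z\to Y$ gives sections $s_i(z)=s(y_i)$ of \emph{one and the same} ample line bundle $\pi^*\sM$. None of them vanishes above $X\setminus\varphi(D)$.

\begin{lemma}\label{lem:general}
A general $D\in|\sL|$ is smooth and geometrically irreducible, and $\varphi(D)$ is ample. Moreover, at most $n$ of the $s_i$ vanish at any geometric point of $Z$, and
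\[
\Phi=[s_1:\dots:s_d]\colon Z\to\mP^{d-1}
\]
is a finite morphism.
\end{lemma}

\begin{proof}
Since $\sL$ is very ample and $n\geq 2$, a general $D$ is smooth and geometrically irreducible by Bertini's theorem \cite[II.8.18, III.7.9]{Har}. The divisor $\varphi_*D$ lies in $|\sM^{\otimes d}|$ and is a positive multiple of $\varphi(D)$, so $\varphi(D)$ is ample.

The pairs $(z,D)$ with $y_1,\dots,y_{n+1}\in D$ form a closed subset of $Z\times|\sL|$. Its fibers over $Z$ have codimension $n+1$ in $|\sL|$, so its dimension is less than $\dim|\sL|$. Hence a general $D$ contains at most $n$ points of each fiber of $\varphi$, which is the assertion about the $s_i$. As $d>n$, the map $\Phi$ is a morphism. It is finite because $\Phi^*\sO(1)=\pi^*\sM$ is ample.
\end{proof}

The next lemma will be applied to the closed set $W=\Phi(Z)$.

\begin{lemma}\label{lem:units}
Let $d\geq 2n+1$, and let $W\subset\mP^{d-1}_K$ be a closed subset whose geometric points each have at most $n$ zero coordinates. Let $W^\circ\subset W$ be the locus where no coordinate is zero.
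\begin{enumerate}
\item If $K$ is a number field and $S$ is a set of places of $K$, then only finitely many points of $W$ can be written with $S$-unit coordinates.
\item If $K=\mC$, then every holomorphic map $f\colon\mC\to W^\circ$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a set $I$ of $n+1$ indices, and any index $j$. The coordinates $x_i$ with $i\in I$ have no common zero on $W$. By the Nullstellensatz, some power $x_j^N$ agrees on $W$ with a form of degree $N$ in the ideal $(x_i:i\in I)$. Dividing by $x_j^N$ gives an identity
\begin{equation}\label{eq:unit}
\sum_\mu b_\mu\,\mu=1\quad\text{on }W^\circ,\qquad b_\mu\in K^\times,
\end{equation}
in which each $\mu$ is a product of ratios $x_l/x_j$, at least one of them with $l\in I$. Fix one such identity for each of the finitely many pairs $(I,j)$.

\smallskip
\noindent\emph{Claim.} Let $x\in W^\circ(K)$, let $|\cdot|$ be an absolute value on $K$, and let $c\geq 1$. If each of these identities contains a $\mu$ with $c^{-1}\leq|\mu(x)|\leq c$, then $|x_i/x_l|\leq c^2$ for all $i$ and $l$.
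\smallskip

Renumber the coordinates so that $|x_1|\leq\dots\leq|x_d|$. For $I=\{1,\dots,n+1\}$ and $j=d$, every ratio $|x_l/x_j|$ is at most $1$. So every $\mu$ in that identity has $|\mu(x)|\leq|x_{n+1}/x_d|$. For $I=\{n+1,\dots,2n+1\}$ and $j=1$, every ratio is at least $1$. So every $\mu$ in that identity has $|\mu(x)|\geq|x_{n+1}/x_1|$. Therefore
\[
|x_d|\leq c\,|x_{n+1}|\leq c^2|x_1|,
\]
which proves the claim.

(1) At a point $x$ with $S$-unit coordinates, each identity \eqref{eq:unit} is a unit equation. By Theorem \ref{thm:unit}, it contains a $\mu$ with $\mu(x)$ in a fixed finite subset of $K^\times$. By the claim, the ratios $x_i/x_l$ are bounded at each $v\in S$, independently of $x$. They are units at all other places. So $x$ has bounded height, and Northcott's theorem gives finiteness.

(2) By Theorem \ref{thm:Borel}, each identity contains a $\mu$ with $\mu\circ f$ a nonzero constant. By the claim, the entire functions $(x_i/x_l)\circ f$ are bounded, hence constant.
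\end{proof}

The main theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $D$ as in Lemma \ref{lem:general}, and put $\Delta=\varphi(D)$. It remains to show that every $(\Delta,S)$-integral set $R\subset X(F')$ is finite. Let $R'$ be the set of geometric points of $Z$ above $R$. By Theorem \ref{thm:CW}, $R'\subset Z(E)$ for some number field $E\supset F'$.

The variety $U=X\setminus\Delta$ is affine, and $\pi^{-1}(U)$ is finite over it. So each regular function $s_i/s_j$ on $\pi^{-1}(U)$ satisfies a monic polynomial with coefficients in $\sO(U)$. Enlarge $S$ so that these finitely many coefficients are $S$-integral on $R$. Then the values of $s_i/s_j$ and of $s_j/s_i$ on $R'$ are integral over $\sO_{F',S}$. They are therefore $S_E$-units, where $S_E$ is the set of places of $E$ above $S$.

Lemma \ref{lem:units}(1), applied to $W=\Phi(Z)$ over $E$, shows that $\Phi(R')$ is finite. Since $\Phi$ is finite, so are $R'$ and $R=\pi(R')$.
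\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
The group $\Pi=\pi_1^{\text{\'et}}(X_{\overline F})$ is infinite and topologically finitely generated, so it has characteristic open subgroups $H$ of arbitrarily large index. If $X(F)\neq\emptyset$, then the arithmetic fundamental group is $\Pi\rtimes\Gal(\overline F/F)$. Its subgroup $H\rtimes\Gal(\overline F/F)$ defines a geometrically connected cover of degree $[\Pi:H]$, to which we apply Theorem \ref{thm:A}. There are infinitely many admissible $D$ over $F$, and only finitely many have a given image. This gives infinitely many geometrically irreducible divisors of the required kind.

In general, choose a finite Galois extension $F'/F$ with $X(F')\neq\emptyset$. For each divisor $\Delta\subset X_{F'}$ just constructed, take its image $\Delta_0$ in $X$, which is irreducible. Over $F'$ it becomes the sum of the distinct conjugates of $\Delta$. So $\Delta_0$ is ample, and $\Delta_0$-integral sets are $\Delta$-integral after extending the field. Each $\Delta_0$ arises from finitely many $\Delta$.
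\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $D$ as in Lemma \ref{lem:general}. A holomorphic map $f\colon\mC\to X\setminus\varphi(D)$ lifts to $\tilde f\colon\mC\to Z$, because $\mC$ is simply connected. By Lemma \ref{lem:units}(2), $\Phi\circ\tilde f$ is constant. Since $\Phi$ is finite, $\tilde f$ and $f$ are constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Apply Theorem \ref{thm:C} to a connected cover of large degree, and note again that only finitely many $D$ have a given image.
\end{proof}

This completes the proofs of the results in the introduction. We close by lowering the degree further.

\begin{remark}
Lemma \ref{lem:units} fails for $d=2n$: the line through $[1:\dots:1:0:\dots:0]$ and $[0:\dots:0:1:\dots:1]$, each with $n$ zeros, is a counterexample. A smaller degree therefore requires more than general position.
\end{remark}

\begin{prop}\label{prop:n+2}
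Theorems \ref{thm:A} and \ref{thm:C} hold for all $d\geq n+2$.
\end{prop}

\begin{proof}
Put $k=2n+3$ and take $m\geq kd$. Let $T\subset\mP^{d-1}$ be the torus where no coordinate is zero. The Zariski closure of any set of $S$-unit points of $T$ is a finite union of translates of subtori \cite{Laurent}. The Zariski closure of an entire curve in $T$ is a translate of a subtorus \cite{Noguchi}. The proofs above used $d\geq 2n+1$ only through Lemma \ref{lem:units}. So it suffices to show that, for general $s$, the set $\Phi(Z)$ contains no translate of a positive-dimensional subtorus over $\overline K$.

Suppose it contains one. Then it contains a geometric progression $(ut^a)_{a\in\mathbb Z}$, with $u,t\in T(\overline K)$ and $t$ of infinite order. Choose $z_a\in\Phi^{-1}(ut^a)$ for $1\leq a\leq k\cdot d!$. These points are distinct and $\pi$ has degree $d!$, so $k$ of them, say $z_{a_1},\dots,z_{a_k}$, have distinct images in $X$. After trivializing $\sM$ at these images, we obtain a $k\times d$ matrix
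\[
\bigl(s_i(z_{a_l})\bigr)_{l,i}=\bigl(\lambda_l\,u_i\,t_i^{a_l}\bigr)_{l,i},\qquad u_1=t_1=1,\quad\lambda_l\neq 0.
\]
Let $C\subset\mA^{kd}$ be the closure of the set of all matrices of the form on the right, with exponents between $1$ and $k\cdot d!$. It is stable under rescaling rows, so membership in $C$ does not depend on the trivializations. Since $\dim C\leq k+2(d-1)$, we have
\[
\codim C\geq(k-2)(d-1)\geq(2n+1)(n+1)=kn+1.
\]

The $k$-tuples of points of $Z$ with distinct images in $X$ form a scheme $B$ of dimension $kn$. Each tuple consists of $kd$ distinct points of $Y$, so its evaluation map $H^0(Y,\sL)\otimes\overline K\to\mA^{kd}$ is a linear surjection. The sections sent into $C$ thus have codimension at least $kn+1$. Consequently, the closed subset of $B\times H^0(Y,\sL)$ on which the matrix lies in $C$ has dimension less than $h^0(Y,\sL)$. It is defined over $K$ and stable under scaling $s$, so a general $s$ avoids its projection.
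\end{proof}

\begin{thebibliography}{CGMP26}

\bibitem[AM24]{AM}
N.~T. Achenjang and J.~S. Morrow, \emph{Integral points on varieties with infinite \'etale fundamental group}, Int. Math. Res. Not. IMRN (2024); arXiv:2212.06210.

\bibitem[Aut09]{Aut}
P.~Autissier, \emph{G\'eom\'etrie, points entiers et courbes enti\`eres}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 221--239.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, New Mathematical Monographs, vol.~4, Cambridge University Press, 2006.

\bibitem[CGMP26]{CGMP}
R.~C. Chen, N.~Garcia-Fritz, S.~Mathur, and H.~Pasten, \emph{Towards Lang--Vojta via degeneration}, preprint, arXiv:2602.06956 (2026).

\bibitem[CZ02]{CZ}
P.~Corvaja and U.~Zannier, \emph{A subspace theorem approach to integral points on curves}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 267--271.

\bibitem[Eve84]{Ev}
J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

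\bibitem[Fal91]{Fal91}
G.~Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. (2) \textbf{133} (1991), 549--576.

\bibitem[Fal02]{Fal02}
G.~Faltings, \emph{A new application of Diophantine approximations}, A panorama of number theory or the view from Baker's garden, Cambridge University Press, 2002, pp.~231--246.

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[HL20]{HL}
G.~Heier and A.~Levin, \emph{On the degeneracy of integral points and entire curves in the complement of nef effective divisors}, J. Number Theory \textbf{217} (2020), 301--319.

\bibitem[Lau84]{Laurent}
M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem[Lev08]{LevinHyp}
A.~Levin, \emph{The dimensions of integral points and holomorphic curves on the complements of hyperplanes}, Acta Arith. \textbf{134} (2008), 259--270; arXiv:math/0601691.

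\bibitem[Lev09]{Levin}
A.~Levin, \emph{Generalizations of Siegel's and Picard's theorems}, Ann. of Math. (2) \textbf{170} (2009), 609--655.

\bibitem[Nog81]{Noguchi}
J.~Noguchi, \emph{Lemma on logarithmic derivatives and holomorphic curves in algebraic varieties}, Nagoya Math. J. \textbf{83} (1981), 213--233.

\bibitem[NW02]{NW}
J.~Noguchi and J.~Winkelmann, \emph{Holomorphic curves and integral points off divisors}, Math. Z. \textbf{239} (2002), 593--610.

\bibitem[PS91]{PS}
A.~J. van der Poorten and H.~P. Schlickewei, \emph{Additive relations in fields}, J. Austral. Math. Soc. Ser. A \textbf{51} (1991), 154--170.

\bibitem[RW91]{RW}
M.~Ru and P.-M. Wong, \emph{Integral points of $\mathbf P^n-\{2n+1$ hyperplanes in general position$\}$}, Invent. Math. \textbf{106} (1991), 195--216.

\bibitem[Voj87]{Vojta}
P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Mathematics, vol.~1239, Springer, 1987.

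\end{thebibliography}

\end{document}
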